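\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Mod}{\mathrm{Mod}_{\mathcal{K}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\id}{id}

\title[Lifting functions and the virtual equipment of modules]
{Lifting functions and the virtual equipment of modules for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riehl and Verity proved that the modules between the $\infty$-categories of any
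$\infty$-cosmos form a \emph{virtual equipment}. We give a short proof of this
theorem from the definitions. The main observation is that an isofibration over a
product with groupoidal fibres is a module as soon as arrows can be lifted on both
sides: no universal property need be asked of the lifts. This makes it evident that
modules can be restricted, and the lift of a single generic arrow yields the
universal property of the units. The proof uses no adjunctions and no prior results
on cartesian fibrations, and it does not assume the Yoneda lemma.
\end{abstract}

\maketitle

\section{Introduction}

Work of Riehl and Verity \cite{RVfib,RVmod,RVbook} develops the category theory of
the objects of an $\infty$-\emph{cosmos}, a setting that includes quasi-categories,
complete Segal spaces, and their fibred variants. Much of this theory is expressed
in terms of \emph{modules}, the analogues of two-sided discrete fibrations. The main
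theorem of \cite{RVmod}, numbered 4.2.6 there, states that modules form a
\emph{virtual equipment} in the sense of Cruttwell and Shulman \cite{CS}. This means
that a module can be restricted along any pair of functors, and that the arrow
$\infty$-category $A^\two$ is a module that serves as a unit wherever it is inserted
in the source of a cell.

The original proof rests on the theory of cartesian fibrations built in
\cite{RVfib}. It uses their characterization by adjunctions, the characterization of
the groupoidal ones by an equivalence, their stability under pullback and
composition, and the Yoneda lemma. These results are applied in sliced
$\infty$-cosmoi, and adjunctions are moved between different slice 2-categories along
smothering 2-functors. The later proof in \cite[Theorem~8.2.6]{RVbook} likewise
follows a development of two-sided fibrations and their Yoneda lemma. These are the
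proofs known to us for a general $\infty$-cosmos. For $(\infty,1)$-categories,
modules have also been studied through model structures by Stevenson \cite{Stevenson}
and through double $\infty$-categories by Ruit \cite{Ruit}.

Our aim is to prove the same theorem, with the same definitions, without this theory.
Apart from the description of the homotopy category of a quasi-category, the only
result we quote in the proof is that the mapping spaces of a quasi-category are Kan
complexes. The saving comes from working with actual edges of the mapping
quasi-categories, and from lifting the generic one. We collect the definitions in
\S\ref{sec:background}.

In \S\ref{sec:modules}, we show that an isofibration
$E\twoheadrightarrow A\times B$ with groupoidal fibres is a module precisely when
arrows in $A$ and in $B$ have lifts. A lift of the generic arrow, which we call a
\emph{lifting function}, is automatically natural, and one naturality square shows
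that every lift is isomorphic to the chosen one. The existence of lifts is visibly
stable under pullback, and for $A^\two$ it amounts to composing two arrows.

In \S\ref{sec:virtual}, we deduce the main result, Theorem~\ref{thm:main}. A lifting
function makes the canonical map $E\to E\times_B B^\two$ a homotopy equivalence over
$A\times B$. The universal property of a unit follows by applying this fact to a
module adjacent to the unit or, if there is none, to the target of the cell. We never
need to know that a composite of modules is any kind of fibration.

Several ideas here come from earlier work. Lifting functions are due to Hurewicz
\cite{Hurewicz}, and our Lemmas~\ref{lem:equivalence} and~\ref{lem:unique} are
directed versions of classical facts about his fibrations. The description of
fibrations by actions of $B^\two$ is due to Street \cite{Street}; see Kock \cite{Kock}
for the reason such actions are essentially unique, and Koudenburg \cite{Koudenburg}
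for virtual double categories built from strict actions. Riehl and Shulman
\cite[\S9]{RS} prove a Yoneda lemma using transport and a connection square, for
families whose spaces of lifts are assumed contractible, and our homotopy in
Proposition~\ref{prop:units} is of the same kind. The division of that proof into
cases, and the observation that mapping into a module inverts fibred 2-cells, are
taken from \cite[Proposition~4.2.4]{RVmod}.

\section{Background}\label{sec:background}

In \S\ref{ssec:cosmoi}, we list the properties of an $\infty$-cosmos that we use and
fix notation for arrows. In \S\ref{ssec:spans}, we write out the definition of a
module.

\subsection{$\infty$-cosmoi and their arrows}\label{ssec:cosmoi}

\begin{rec}[$\infty$-cosmoi]
Fix an $\infty$-cosmos $\K$ \cite[Definition~2.1.1]{RVmod}. Its objects are called
$\infty$-\emph{categories} and its morphisms \emph{functors}. We need only the
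following part of the axioms.
\begin{itemize}
\item $\K$ is simplicially enriched, each $\map(X,A)$ is a quasi-category, and there
is a specified class of functors, the \emph{isofibrations}, written
$\twoheadrightarrow$.
\item $\K$ has a terminal object $1$, cotensors $A^\two$ by $\Delta^1$, and pullbacks
of isofibrations, all in the enriched sense. In particular
$\map(X,A^\two)\cong\map(X,A)^{\Delta^1}$.
\item Isofibrations are closed under composition and pullback. They include the
isomorphisms, the functors $A\to1$, the codomain and domain projection
$(p_1,p_0)\colon A^\two\to A\times A$, and the functor $E^\two\to B^\two$ induced by
any isofibration $E\twoheadrightarrow B$.
\item Each $\map(X,-)$ carries isofibrations to inner fibrations.
\end{itemize}
\end{rec}

\begin{rec}[quasi-categories]\label{rec:qcat}
The morphisms of the homotopy category $hM$ of a quasi-category $M$ are homotopy
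classes of edges. Three edges satisfy $\gamma=\beta\cdot\alpha$ in $hM$ if and only if
there is a 2-simplex whose edges $01$, $12$, $02$ are $\alpha$, $\beta$, $\gamma$
\cite[\S1.2.3]{HTT}. The fibres of $M^{\Delta^1}\to M\times M$ are Kan complexes
\cite[Tag 01JC]{Kerodon}, so their homotopy categories are groupoids.
\end{rec}

\begin{obs}\label{obs:strict}
Let $p\colon M\to N$ be an inner fibration of quasi-categories, let $\chi$ be an edge
of $M$, and let $\beta$ be homotopic to $p\chi$. Then $\chi$ is homotopic to an edge
whose image is exactly $\beta$. Indeed, a degenerate edge followed by $\chi$ forms an
inner horn, which can be filled over a 2-simplex witnessing $\beta=p\chi\cdot1$.
\end{obs}

\begin{ntn}[arrows]
An \emph{arrow} $\alpha\colon a\to a'$ between functors $X\to A$ is an edge of
$\map(X,A)$, not a homotopy class of edges. We write $1_a$, or just $1$, for a
degenerate edge. Juxtaposition denotes the strictly associative composition of $\K$,
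while a dot denotes composition in a homotopy category.

We identify the arrows of $\map(X,A)$ with the vertices of $\map(X,A^\two)$. Thus
$\id_{A^\two}$ is the generic arrow $\phi\colon p_0\to p_1$, and $1_{\id_A}$ is a
functor $j\colon A\to A^\two$. Composing $\alpha$ with
$\min,\max\colon\Delta^1\times\Delta^1\to\Delta^1$ gives two arrows of
$\map(X,A^\two)$, the \emph{connections}:
\begin{align*}
\alpha^\wedge&\colon 1_a\to\alpha, & p_0\alpha^\wedge&=1_a, & p_1\alpha^\wedge&=\alpha,\\
\alpha^\vee&\colon \alpha\to 1_{a'}, & p_0\alpha^\vee&=\alpha, & p_1\alpha^\vee&=1_{a'}.
\end{align*}
\end{ntn}

\subsection{Spans and modules}\label{ssec:spans}

\begin{ntn}[spans]
A \emph{span} from $A$ to $B$ is a functor $(q,p)\colon E\to A\times B$ whose legs
$q$ and $p$ are isofibrations. Any isofibration over $A\times B$ is a span. A
\emph{map of spans} is a functor over $A\times B$. Given $a\colon X\to A$ and
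$b\colon X\to B$, we write
\[ \map_{a,b}(X,E)\subseteq\map_a(X,E)\subseteq\map(X,E) \]
for the fibres over $(a,b)$ and over $a$. An arrow $\chi$ of $\map(X,E)$ is
\emph{fibred} if $q\chi=1$ and $p\chi=1$, that is, if it lies in some
$\map_{a,b}(X,E)$.

The \emph{dual} of a statement is obtained by replacing each $\map(X,A)$ with its
opposite and exchanging the legs of every span. This preserves the axioms above, the
span $(p_1,p_0)\colon A^\two\twoheadrightarrow A\times A$, and the functor $j$.
\end{ntn}

In \cite[Definition~3.1.1]{RVmod}, a module is an isofibration over $A\times B$ that
is a cartesian fibration in the homotopy 2-category of $\K/A$, a cocartesian fibration
in that of $\K/B$, and a groupoidal object of $\K/A\times B$. The objects of these
slices are isofibrations. With the definitions of \cite[\S2.4]{RVmod} inserted, this
reads as follows.

\begin{defn}[modules]\label{defn:module}
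A \emph{module} from $A$ to $B$ is an isofibration
$(q,p)\colon E\twoheadrightarrow A\times B$ satisfying three conditions.
\begin{enumerate}
\item[(i)] For each isofibration $a\colon X\twoheadrightarrow A$ and each
$e\in\map_a(X,E)$, every morphism $b\to pe$ lifts along
\[ p\colon h\map_a(X,E)\to h\map(X,B) \]
to a cartesian morphism with codomain $e$. Moreover, cartesian morphisms are preserved
by precomposition with functors between isofibrations over $A$.
\item[(ii)] The dual of (i) holds.
\item[(iii)] For each isofibration $(a,b)\colon X\twoheadrightarrow A\times B$, the
category $h\map_{a,b}(X,E)$ is a groupoid.
\end{enumerate}
Here a morphism $\chi\colon e'\to e$ of $h\map_a(X,E)$ is \emph{cartesian} if it has
two properties.
\begin{itemize}
\item (induction) Whenever $\tau\colon e''\to e$ and $\gamma\colon pe''\to pe'$ satisfy
$p\tau=p\chi\cdot\gamma$, we can write $\tau=\chi\cdot\bar\gamma$ with
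$p\bar\gamma=\gamma$.
\item (conservativity) Every $\delta\colon e'\to e'$ with $\chi\cdot\delta=\chi$ and
$p\delta=1$ is invertible.
\end{itemize}
\end{defn}

\section{Modules and lifting functions}\label{sec:modules}

In this section we remove the universal properties from
Definition~\ref{defn:module}. We introduce lifting functions in
\S\ref{ssec:lifting} and use them to recognize modules in \S\ref{ssec:recognition}.
Throughout, $(q,p)\colon E\twoheadrightarrow A\times B$ is an isofibration. Each
$p\colon\map_a(X,E)\to\map(X,B)$ is then a pullback of an inner fibration, so
Observation~\ref{obs:strict} applies to it.

\subsection{Lifting functions}\label{ssec:lifting}

\begin{defn}
We say that $E$ has \emph{groupoidal fibres} if $h\map_{a,b}(X,E)$ is a groupoid for
all $X$, $a$, and $b$. It has \emph{right lifts} if, for every functor
$e\colon X\to E$ and arrow $\beta\colon b\to pe$, there is an arrow
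$\chi\colon e'\to e$ with $q\chi=1$ and $p\chi=\beta$. Dually, it has
\emph{left lifts} if, for every $e$ and $\alpha\colon qe\to a$, there is an arrow
$\chi\colon e\to e'$ with $q\chi=\alpha$ and $p\chi=1$.
\end{defn}

\begin{defn}[lifting functions]
Let $TE=E\times_B B^\two$ be the pullback of $p$ and $p_1$. A functor $X\to TE$ is a
pair $(e,\beta\colon b\to pe)$, and $TE$ is a span from $A$ to $B$ with legs
$(e,\beta)\mapsto(qe,b)$. There is a map of spans
\[ u=(\id_E,1_p)\colon E\to TE. \]
Write $(\pi,\psi)$ for the generic pair, which corresponds to $\id_{TE}$. A
\emph{lifting function} is a right lift for this pair: an arrow
\[ \lambda\colon r\to\pi \quad\text{of }\map(TE,E)
   \quad\text{with}\quad q\lambda=1,\quad p\lambda=\psi. \]
These equations make its domain $r\colon TE\to E$ a map of spans. Precomposing
$\lambda$ with any pair $(e,\beta)$ gives a lift
$\lambda(e,\beta)\colon r(e,\beta)\to e$ of $\beta$. Hence $E$ has right lifts if and
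only if it has a lifting function.
\end{defn}

Both lemmas below come from one construction. An arrow $\chi\colon e'\to e$ of
$\map(X,E)$ with $q\chi=1$ determines an arrow
\[ \chi^\sharp=\bigl(\chi,(p\chi)^\wedge\bigr)\colon ue'\longrightarrow(e,p\chi) \]
of $\map(X,TE)$, because $p_1(p\chi)^\wedge=p\chi$. This arrow is \emph{fibred},
because $q\chi=1$ and $p_0(p\chi)^\wedge=1$.

\begin{lem}\label{lem:equivalence}
If $E$ has a lifting function $\lambda\colon r\to\pi$, then there are fibred arrows
$ru\to\id_E$ and $ur\to\id_{TE}$.
\end{lem}
\begin{proof}
The first is $\lambda u$, which is fibred since $p\lambda u=\psi u=1_p$. The second
is $\lambda^\sharp\colon ur\to(\pi,\psi)$.
\end{proof}

\begin{lem}[uniqueness of lifts]\label{lem:unique}
Suppose $E$ has groupoidal fibres and right lifts. If two morphisms
$\chi_1\colon e_1\to e$ and $\chi_2\colon e_2\to e$ of $h\map_a(X,E)$ have the same
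image under $p$, then $\chi_1=\chi_2\cdot\theta$ for an isomorphism $\theta$ with
$p\theta=1$.
\end{lem}
\begin{proof}
By Observation~\ref{obs:strict}, we may represent the $\chi_i$ by arrows with the same
image $\beta$. Composing a lifting function $\lambda$ with $\chi_i^\sharp$ in $\K$
gives a square $\Delta^1\times\Delta^1\to\map(X,E)$ with boundary
\[
\xymatrix@C=4em{
rue_i \ar[r]^-{r\chi_i^\sharp} \ar[d]_{\lambda ue_i} & r(e,\beta) \ar[d]^{\lambda(e,\beta)} \\
e_i \ar[r]_-{\chi_i} & e.
}
\]
It lies in $\map_a(X,E)$ since $q\lambda=1$ and $q\chi_i=1$, so it commutes in
$h\map_a(X,E)$. Its top and left sides are fibred, hence invertible. Thus
$\chi_i=\lambda(e,\beta)\cdot\theta_i$ for an isomorphism $\theta_i$ with
$p\theta_i=1$. Take $\theta=\theta_2^{-1}\cdot\theta_1$.
\end{proof}

\begin{rmk}
It matters that lifts exist for every $X$. The functor of ordinary categories
$\{0\rightrightarrows1\}\to\{0\to1\}$ has discrete fibres and has lifts when $X=1$,
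but these are not unique. By the lemma, it has no lifting function.
\end{rmk}

\subsection{Recognizing modules}\label{ssec:recognition}

\begin{prop}\label{prop:criterion}
An isofibration $E\twoheadrightarrow A\times B$ is a module if and only if it has
groupoidal fibres, right lifts, and left lifts.
\end{prop}
\begin{proof}
Suppose $E$ is a module. We apply the definition to generic examples. Pulling back
$E^\two\twoheadrightarrow(A\times B)^\two$ along $j$ gives an isofibration
$V\twoheadrightarrow A\times B$, and functors $X\to V$ are exactly the fibred arrows
of $\map(X,E)$. The generic fibred arrow is invertible in its fibre by (iii), and
therefore so are all of its restrictions. Thus $E$ has groupoidal fibres. Next,
$q\pi\colon TE\to A$ is an isofibration, so by (i) the class of $\psi$ lifts to a
morphism of $h\map_{q\pi}(TE,E)$ with codomain $\pi$. By
Observation~\ref{obs:strict}, this morphism is represented by a lifting function.
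Left lifts exist dually.

Conversely, suppose $E$ has the three stated properties. Then (iii) holds. Since
lifts exist, (i) will follow if \emph{every} morphism $\chi\colon e'\to e$ of
$h\map_a(X,E)$ is cartesian. For conservativity, a morphism $\delta$ with $p\delta=1$
is represented by a fibred arrow, by Observation~\ref{obs:strict}, and so is
invertible. For induction, suppose $p\tau=p\chi\cdot\gamma$, and lift $\gamma$ to a
morphism $\gamma'$ with codomain $e'$. Lemma~\ref{lem:unique} gives
$\tau=\chi\cdot\gamma'\cdot\theta$ with $p\theta=1$, and we take
$\bar\gamma=\gamma'\cdot\theta$. Condition (ii) is dual.
\end{proof}

\begin{cor}\label{cor:pullback}
The pullback $E(b,a)$ of a module $E$ along $a\times b\colon A'\times B'\to A\times B$
is a module from $A'$ to $B'$.
\end{cor}
\begin{proof}
The fibres of $\map(X,E(b,a))$ are fibres of $\map(X,E)$. Write a functor
$X\to E(b,a)$ as a triple $(x,y,e)$ with $qe=ax$ and $pe=by$. Given
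$\beta\colon y'\to y$, let $\chi$ be a right lift of $b\beta$ with codomain $e$. Then
$(1_x,\beta,\chi)$ is a right lift of $\beta$. Left lifts are dual.
\end{proof}

\begin{cor}\label{cor:arrows}
The isofibration $(p_1,p_0)\colon A^\two\twoheadrightarrow A\times A$ is a module.
\end{cor}
\begin{proof}
Its fibres are groupoidal by \ref{rec:qcat}, applied to $M=\map(X,A)$. Given arrows
$e\colon x\to y$ and $\beta\colon b\to x$ of $M$, fill the inner horn they form to
obtain $\sigma\colon\Delta^2\to M$. Precompose $\sigma$ with the map
$\Delta^1\times\Delta^1\to\Delta^2$ given by $(s,t)\mapsto\max(2s,t)$. The resulting
square restricts to $e$ at $t=1$, to $\beta$ at $s=0$, and to $1_y$ at $s=1$, so it is
a right lift of $\beta$ with codomain $e$. Left lifts are dual.
\end{proof}

\section{The virtual equipment of modules}\label{sec:virtual}

We now have the modules that will serve as restrictions and units. After recalling
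the cells between modules in \S\ref{ssec:cells}, we establish the two universal
properties in \S\ref{ssec:equipment}.

\subsection{The virtual double category of modules}\label{ssec:cells}

Given spans $(y,z)\colon S\to Y\times Z$ and $G\to B\times C$ and functors
$f\colon Y\to B$ and $g\colon Z\to C$, put
\[ \cell_{f,g}(S,G)=\map_{fy,gz}(S,G). \]
Spans compose by pullback. Restricting along the two projections and pairing the
results defines a simplicial map
\[
\cell_{f,g}(S,G)\times\cell_{g,k}(S',G')\longrightarrow
\cell_{f,k}(S\times_Z S',\,G\times_C G'). \tag{$*$}
\]

\begin{defn}[{\cite[\S4.1]{RVmod}}]
The virtual double category $\Mod$ has the $\infty$-categories as objects, the
functors as vertical morphisms, and the modules as horizontal morphisms. Let
$E_1,\dots,E_n$ be a composable sequence of modules from $Y$ to $Z$, and let $S$ be
its composite span, which is the identity span if $n=0$. A \emph{cell} from this
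sequence to a module $G$, over $f$ and $g$, is an isomorphism class of vertices of
$\cell_{f,g}(S,G)$.

By Proposition~\ref{prop:criterion}, $G$ has groupoidal fibres, so the set of such
cells is $\pi_0\cell_{f,g}(S,G)$. Cells are composed using $(*)$ and composition in
$\K$. These operations are simplicial, so they descend to path components, and the
associativity and unit laws already hold for representatives, under the canonical
identifications of iterated pullbacks.
\end{defn}

\begin{obs}\label{obs:homotopy}
Call a map of spans $v$ a \emph{fibred homotopy equivalence} if there is a map of
spans $v'$ with fibred arrows $v'v\to\id$ and $vv'\to\id$. By $(*)$, applied to edges,
this property is retained when $v$ is composed horizontally with a fixed span on
either side.

Precomposition or postcomposition with one of these fibred arrows defines a simplicial
homotopy. Hence $\cell_{f,g}(-,-)$ carries a fibred homotopy equivalence in either
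variable to a homotopy equivalence of simplicial sets.
\end{obs}

\subsection{Restrictions and units}\label{ssec:equipment}

The projection $E(b,a)\to E$ of Corollary~\ref{cor:pullback} represents a unary cell
$\rho$ over $a$ and $b$.

\begin{prop}\label{prop:restrictions}
The cell $\rho$ is \emph{cartesian}: every cell with target $E$ over $af$ and $bg$ is
the composite of $\rho$ with a unique cell with target $E(b,a)$ over $f$ and $g$.
\end{prop}
\begin{proof}
By the enriched universal property of the pullback, composition with the projection
is an isomorphism $\cell_{f,g}(S,E(b,a))\cong\cell_{af,bg}(S,E)$.
\end{proof}

The functor $j\colon A\to A^\two$ represents a cell $\iota$ with empty source, whose
target is the module of Corollary~\ref{cor:arrows}.

\begin{prop}\label{prop:units}
The cell $\iota$ is \emph{cocartesian}. That is, let $E_1,\dots,E_n$ be a composable
sequence of modules from $Y$ to $A$ and $F_1,\dots,F_m$ one from $A$ to $Z$, where
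$n,m\geq0$. Then for every module $G$ from $B$ to $C$ and all functors
$f\colon Y\to B$ and $g\colon Z\to C$, composition with $\iota$ is a bijection
\[
\{E_1,\dots,E_n,A^\two,F_1,\dots,F_m\Rightarrow G\}\longrightarrow
\{E_1,\dots,E_n,F_1,\dots,F_m\Rightarrow G\}
\]
between the sets of cells over $f$ and $g$.
\end{prop}
\begin{proof}
Write $E$ and $F$ for the two composite spans, and omit the subscripts $f,g$. It
suffices to show that precomposition with $J=E\times_A j\times_A F$ is a homotopy
equivalence
\[ J^*\colon\cell(E\times_A A^\two\times_A F,\,G)\longrightarrow\cell(E\times_A F,\,G). \]

If $n\geq1$, then $J$ is the horizontal composite of
$u\colon E_n\to E_n\times_A A^\two$ with the remaining modules. By
Lemma~\ref{lem:equivalence}, $u$ is a fibred homotopy equivalence, and
Observation~\ref{obs:homotopy} gives the result. The case $m\geq1$ is dual.

If $n=m=0$, we apply Lemma~\ref{lem:equivalence} instead to the target
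$(q,p)\colon G\twoheadrightarrow B\times C$. It shows that the two maps $u_*$ in the
diagram
\[
\xymatrix@C=4em{
\cell(A^\two,G) \ar[r]^-{j^*} \ar[d]_{u_*} & \cell(A,G) \ar[d]^{u_*} \ar[dl]_-{D} \\
\cell(A^\two,TG) \ar[r]_-{j^*} & \cell(A,TG)
}
\]
are homotopy equivalences. Define the diagonal by $D(z)=(zp_1,g\phi)$. The lower
triangle commutes, since $D(z)j=(z,1_g)=uz$. For the upper triangle, use the
connection $\phi^\vee\colon\id_{A^\two}\to jp_1$ to define
\[
\cell(A^\two,G)\times\Delta^1\longrightarrow\cell(A^\two,TG),\qquad
(w,t)\longmapsto\bigl(w\phi^\vee(t),\,(g\phi)^\wedge(t)\bigr).
\]
This pair is a simplex of $\map(A^\two,TG)$ because
\[ pw\phi^\vee=gp_0\phi^\vee=g\phi=p_1(g\phi)^\wedge. \]
It lies in the required fibre because $qw\phi^\vee=fp_1\phi^\vee=1_{fp_1}$ and
$p_0(g\phi)^\wedge=1_{gp_0}$. Its values at $t=0$ and $t=1$ are $uw$ and $D(wj)$, so
the upper triangle commutes up to homotopy.

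The two triangles give $D$ a left and a right homotopy inverse. So $D$ is a homotopy
equivalence, and by the upper triangle so is the top map $j^*=J^*$.
\end{proof}

\begin{defn}[{\cite[\S7]{CS}}]
A virtual double category is a \emph{virtual equipment} if every horizontal morphism
is the target of a cartesian cell over any given pair of vertical morphisms into its
endpoints, and every object carries a horizontal endomorphism with a nullary
cocartesian cell.
\end{defn}

\begin{thm}[Riehl--Verity]\label{thm:main}
For every $\infty$-cosmos $\K$, the virtual double category $\Mod$ is a virtual
equipment. Its restrictions are the pullbacks $E(b,a)$, and its units are the arrow
$\infty$-categories $A^\two$.
\end{thm}
\begin{proof}
Corollary~\ref{cor:pullback} and Proposition~\ref{prop:restrictions} supply the
restrictions. Corollary~\ref{cor:arrows} and Proposition~\ref{prop:units} supply the
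units.
\end{proof}

\begin{rmk}
The proofs in \cite{RVmod} obtain these bijections of cells from equivalences of
mapping quasi-categories, and we recover this refinement too. A quasi-category whose
homotopy category is a groupoid is a Kan complex \cite[1.4]{Joyal}, so $J^*$ is a
homotopy equivalence of Kan complexes. When $n=m=0$, this is the form of the Yoneda
lemma on which the original proof relies, and the inverse is given by the familiar
formula $z\mapsto r(zp_1,g\phi)$.
\end{rmk}

\end{document}
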